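# A Kneser–Pollard theorem and the minimum frequency of carries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp common generalization of Kneser's theorem and Pollard's theorem. Whenever Pollard's inequality fails in an abelian group, the set of $t$-popular sums is periodic, and both summands are within less than one coset of periodic sets. We deduce the conjecture of Diaconis, Shao and Soundararajan that balanced digits minimize the number of carries in every base. We also describe all digit sets, in all abelian groups, whose carry probability is less than $1/4$.

## 1. Introduction

### 1.1 Previous results

Heuberger, Kropf and Prodinger [HKP] computed the frequency of carries in two families of signed digit systems in base $b$. The digits $\{d,\dots,d+b-1\}$ and the symmetric signed digit expansion produce on average

$$\frac{d^2+(b+d-1)^2}{2(b-1)^2}\qquad\text{and}\qquad \frac14+\frac{3}{4(b+1)^2}$$

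nonzero carries per position, respectively. Both are at least $1/4$. The underlying question is how rare carries can be made by any choice of digits.

Let $\Gamma$ be a subgroup of finite index $b$ in an abelian group $G$. A *digit set* is a set $A$ of coset representatives for $\Gamma$. Its *carry probability* is

$$p(A)=b^{-2}\,\#\{(a,a')\in A^2:\ a+a'\notin A\}.$$

For $b\mathbb Z\le\mathbb Z$, an ordering argument shows that the *balanced digits* $(-b/2,b/2]\cap\mathbb Z$ are optimal [DSS]. That argument fails in modular arithmetic. Diaconis, Shao and Soundararajan conjectured that balanced digits remain optimal in $\mathbb Z/b^2\mathbb Z$ (see [A]). The following was known.

* The conjecture holds for prime $b$ (Alon [A], and independently [DSS]).
* It holds for prime powers, and $p(A)\ge 1/4-o(1)$ as $b\to\infty$ (Monopoli [M]).
* In any group, a digit set with $p(A)<2/9$ is close to a subgroup ([DSS], using [BCLR]).

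As Monopoli points out, the proof for primes does not extend because no sufficiently strong form of Pollard's theorem is known for composite moduli. For finite $A,B\subseteq G$, write

$$r_{A,B}(x)=\#\{(a,b)\in A\times B:a+b=x\},\qquad A+_tB=\{x:r_{A,B}(x)\ge t\},$$

$$S_t(A,B)=\sum_{i=1}^t|A+_iB|=\sum_x\min(t,r_{A,B}(x)).$$

Let $\operatorname{Stab}(X)=\{g:X+g=X\}$. We call $X$ *$H$-periodic* if $H\le\operatorname{Stab}(X)$.

The Cauchy–Davenport theorem has two classical extensions. Kneser [K] proved that $|A+B|\ge|A|+|B|-|\operatorname{Stab}(A+B)|$ for nonempty finite sets in any abelian group. Pollard [P] proved that $S_t(A,B)\ge t\min(p,|A|+|B|-t)$ in groups of prime order $p$, for $t\le|A|,|B|$.

Partial common generalizations are due to Green and Ruzsa [GR], Hamidoune and Serra [HS], and Grynkiewicz [G]. By [HS], if $S_t<t|A|+t|B|-t^2$, then $A+B$ contains a coset of a nontrivial subgroup. Periodicity of $A+_tB$ was proved in [G] under the stronger hypothesis $S_t\le t|A|+t|B|-2t^2$. The best previous result, by Grynkiewicz and Wang [GW], proves it for $t\ge2$ when

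$$S_t<t|A|+t|B|-\tfrac43t^2+\tfrac23t.$$

They state the goal of reaching $-t^2$, which is what a full generalization of both theorems requires.

### 1.2 New results

Our main theorem reaches that goal.

**Theorem 1 (Kneser–Pollard theorem).** *Let $A,B$ be finite subsets of an abelian group $G$, and let $1\le t\le\min(|A|,|B|)$ be an integer. Suppose that*

$$S_t(A,B)<t(|A|+|B|-t).$$

*Then $H=\operatorname{Stab}(A+_tB)$ is finite and nontrivial. Write $h=|H|$ and $t=sh+u$ with $0\le u<h$. There are finite nonempty $H$-periodic sets $A^*,B^*$ such that, with*

$$\ell=|A\setminus A^*|+|B\setminus B^*|,\qquad \rho=|A^*\setminus A|+|B^*\setminus B|,$$

*the following hold.*

1. *$\ell<u<h-\rho$.*
2. *$A+_iB=A^*+_tB^*$ whenever $sh+\ell<i\le(s+1)h-\rho$, and in particular for $i=t$. This set has exactly $|A^*|+|B^*|-(2s+1)h$ elements.*
3. *$S_t(A,B)\ge t(|A|+|B|-t)-(u-\ell)(h-u-\rho)\ge t(|A|+|B|-t)-u(h-u)$.*

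The case $t=1$ is Kneser's theorem. The case of prime order is Pollard's theorem, since then $H=G$. For every $s$ and every $0<u<h$, equality holds throughout (3) for $A=B=\{1,\dots,n\}\times H\subseteq\mathbb Z\times H$ with $n>s$.

The results of [G, GW] also express $A+_tB$ as an ordinary sumset. Theorem 1 gives the optimal constant for that conclusion.

**Corollary 2.** *If $1\le t\le|A|,|B|$ and $S_t(A,B)<t|A|+t|B|-\frac98t^2$, then there are $A'\subseteq A$ and $B'\subseteq B$ with*

$$|A\setminus A'|+|B\setminus B'|<t,\qquad A'+B'=A'+_tB'=A+_tB.$$

*The constant $9/8$ cannot be decreased.*

We now turn to carries. The case $q=b^2$ of part (1) below is the conjecture of Diaconis, Shao and Soundararajan.

**Theorem 3.** *Let $b\ge2$ divide $q$, and suppose that $b$ and $q/b$ have the same prime divisors. Consider digit sets for $b\mathbb Z/q\mathbb Z\le\mathbb Z/q\mathbb Z$.*

1. *Every digit set has $p(A)\ge\lfloor b^2/4\rfloor/b^2$, the value for balanced digits.*
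2. *For odd $b$, equality holds only for the balanced digits multiplied by a unit.*
3. *For odd $b$ and every $k\ge2$, the probability that a sum of $k$ independent uniform digits is not a digit is minimized by the balanced digits.*

For abelian groups, the next theorem extends the structure theory from $p<2/9$ to the whole range $p<1/4$.

**Theorem 4.** *Let $A$ be a digit set for a subgroup of index $b$ in an abelian group $G$, with $p=p(A)<1/4$. There are an odd divisor $m$ of $b$, a subgroup $H$ of order $b/m$, and $g\in G$ such that*

$$A^*=H+\{jg:\ |j|\le(m-1)/2\}$$

*is a digit set and*

$$p\ \ge\ p(A^*)=\frac14-\frac1{4m^2},\qquad |A\triangle A^*|\le\frac b3\Big(\frac1m-\sqrt{1-4p}\Big).$$

Thus an optimal carry probability below $1/4$ is always one of $0,\frac29,\frac6{25},\frac{12}{49},\dots$. Applied to graphs of functions, Theorem 4 also describes the maps from a finite abelian group to an abelian group that satisfy $f(x+y)=f(x)+f(y)$ with probability above $3/4$.

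The next corollary allows redundant digits and arbitrary syntactic rules, as in [HKP]. A *numeration system* assigns to each $x\in\mathbb Z/b^L\mathbb Z$, by any rule, integers $x_0,\dots,x_{L-1}$ with $\sum x_ib^i\equiv x\pmod{b^L}$. The carries of the addition $z=x+y$ are defined by $c_0=0$ and $x_i+y_i+c_i=z_i+bc_{i+1}$.

**Corollary 5.** *In every numeration system, for independent uniform $x,y$ and $1\le n\le L$,*

$$\Pr(c_n\ne0)\ge\lfloor b^{2n}/4\rfloor/b^{2n}.$$

*For each $b\ge2$, there is a system with digits $|x_i|\le b/2$ that attains equality for all $n$.*

All these results come from a structure theorem for the equation $a+b+c=0$, Theorem 6 below.

Several ingredients are classical. The symmetric viewpoint of trios comes from [BDM]. Applying Dyson's transform and then working inside cosets of the resulting period follows the proofs of Kneser's theorem in [K, D]. The decomposition $t=sh+u$ and the term $u(h-u)$ were suggested by my recollection of the examples and conjectures in [G, GW]. The new ingredients are a discriminant invariant under complementation, an inductive statement about its local maxima, and inequality (7), which controls all cosets simultaneously.

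## 2. Trios

A *trio* in $G$ is a triple $T=(A,B,C)$ of subsets with $A$, $B$ and $G\setminus C$ finite. Empty sets are allowed. Define

$$e(T)=|A|+|B|-|G\setminus C|,$$

$$N(T)=\#\{(a,b,c)\in A\times B\times C:a+b+c=0\},$$

$$\Delta(T)=e(T)^2-4N(T).$$

We regard $T$ as a subset of $G\times\{1,2,3\}$. The *distance* between two trios is $|T\triangle T'|$. The *degrees* of the points $(x,1),(x,2),(x,3)$ are $r_{B,C}(-x)$, $r_{A,C}(-x)$ and $r_{A,B}(-x)$, respectively.

Call $T$ *stable* if every point of $T$ has degree less than $e(T)/2$ and every other point has degree greater than $e(T)/2$. Call $T$ *pure with period $H$* if it is stable, its three sets are periodic under the finite subgroup $H$, and $\Delta(T)=|H|^2$. The subgroup $H$ may be trivial. (The word "pure" has a different meaning in [BDM].)

**Theorem 6.** *Let $T$ be a trio in a finite abelian group with $\Delta(T)>0$. There is a pure trio $T^*$, with period $H$, such that*

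$$|T\triangle T^*|\le|H|-\sqrt{\Delta(T)}.$$

We begin with three observations.

**Flips.** Deleting a point of degree $d$ changes $\Delta$ by $4d-2e+1$. Adding such a point changes it by $2e-4d+1$. Both numbers are odd. So $T$ is stable exactly when every single flip decreases $\Delta$, and otherwise some flip increases $\Delta$.

**Periods.** Let $K$ be a finite subgroup. If one set of a stable trio is $K$-periodic, then so are the degrees in the other two coordinates. Hence all three sets are $K$-periodic.

Passing from a $K$-periodic trio to its image in $G/K$ divides $e$ and all degrees by $|K|$, and divides $N$ and $\Delta$ by $|K|^2$. Thus preimages of pure trios are pure. Also, if a set in a pure trio with period $H$ has finite stabilizer $K$, then $|K|^2$ divides $|H|^2$, so $K=H$.

**Symmetries.** Let $G$ be finite. The map $(A,B,C)\mapsto(A,G\setminus B,G\setminus C)$ replaces $e$ by $2|A|-e$ and $N$ by $N+|A|(|A|-e)$. It therefore preserves $\Delta$. It also preserves distances and periods, hence stability and purity. The same is true of $(A,B,C)\mapsto(A,B+g,C-g)$.

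**Lemma 7.** *Let $T^*$ be pure with period of order $h$. There is an integer $s$ with $e(T^*)=(2s+1)h$ and $N(T^*)=s(s+1)h^2$. For any trio $T$, put*

$$\lambda=sh+|T\setminus T^*|,\qquad \mu=(s+1)h-|T^*\setminus T|.$$

*Then the following hold.*

* *Points of $T^*$ have $T$-degree at most $\lambda$. All other points have $T$-degree at least $\mu$.*
* *$e(T)=\lambda+\mu$ and $N(T)\ge\lambda\mu$.*
* *$\Delta(T)\le(\mu-\lambda)^2=(h-|T\triangle T^*|)^2$.*

*Proof.* The quotient of $T^*$ by its period satisfies $e^2-4N=1$, which gives $s$. Degrees in $T^*$ are multiples of $h$. By stability they are at most $sh$ on $T^*$ and at least $(s+1)h$ elsewhere. Adding a point raises any given degree by at most one, and deleting a point lowers it by at most one. This proves the degree bounds.

Let $\ell=|T\setminus T^*|$ and $\rho=|T^*\setminus T|$. To pass from $T^*$ to $T$, first delete $\rho$ points, each destroying at most $sh$ solutions. Then add $\ell$ points, each creating at least $\mu$ solutions. Hence

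$$N(T)\ge s(s+1)h^2-\rho sh+\ell\mu=\lambda\mu.$$

The remaining claims follow. ∎

Call a pure trio $T^*$ an *anchor* of $T$ if $|T\triangle T^*|<h$. In that case

$$\lambda<e(T)/2<\mu,\qquad \mu-\lambda=h-|T\triangle T^*|.$$

By Lemma 7, Theorem 6 says exactly that every trio with $\Delta>0$ has an anchor.

We also need Kneser's union lemma, whose proof we include.

**Lemma 8.** *If $F$ is the union of finitely many finite nonempty sets $F_i$, then*

$$|F|+|\operatorname{Stab}F|\ge\min_i\big(|F_i|+|\operatorname{Stab}F_i|\big).$$

*Proof.* By induction it suffices to treat two sets, neither containing the other. Let $K_i=\operatorname{Stab}F_i$ and $k_i=|K_i|$. After factoring out $K_1\cap K_2$, we may assume this intersection is trivial. It suffices to show that $|F_2\setminus F_1|\ge k_1-1$ or $|F_1\setminus F_2|\ge k_2-1$.

In a given coset of $K_1\oplus K_2$, suppose that $F_1$ consists of $a$ cosets of $K_1$, and $F_2$ of $b$ cosets of $K_2$. There the two differences have sizes $a(k_1-b)$ and $b(k_2-a)$. If both are positive, their product is at least $(k_1-1)(k_2-1)$, and we are done.

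Otherwise, in every coset, whenever one of these sizes is positive the other is zero. The positive one is then at least $\min(k_1,k_2)$. Both differences are nonempty, so both have at least $\min(k_1,k_2)$ elements, which suffices. ∎

## 3. Proof of Theorem 6

Suppose that $T=(A,B,C)$ has $\Delta=\Delta(T)>0$ and no anchor. Choose such a counterexample with $|G|$ minimal, then with $\Delta$ maximal, and then with $|A|$ minimal.

### Step 1. The counterexample is stable and aperiodic

If a flip increases $\Delta$, the flipped trio has an anchor $T^*$, with period of order $h$, say. Then $|T\triangle T^*|\le h$. Equality would give $\Delta\le0$ by Lemma 7, so $T^*$ anchors $T$, a contradiction. Thus $T$ is stable.

A stable trio with $\Delta=1$ is pure, so $\Delta>1$. In particular $G$ is nontrivial.

If one of $A,B,C$ had a nontrivial period $K$, all three would. The quotient trio would have an anchor by minimality of $|G|$, and its preimage would anchor $T$. Therefore

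$$A,\ B,\ C\text{ have trivial stabilizers.}\tag{1}$$

In particular they are nonempty proper subsets of $G$. Stability at a point of $C$ and at a point outside $C$ gives $0<e(T)/2<|A|$. Since $\Delta>1$, we have $e(T)\ge2$, and so $|A|\ge2$.

We shall contradict (1) by showing that $C$ is periodic.

### Step 2. A transform with a proper period

Take distinct $a,a'\in A$. By (1), some $b\in B$ has $b+a'-a\notin B$. Translating $B$ by $a-b$ and $C$ by $b-a$, we arrange that $\emptyset\ne A\cap B\ne A$.

Complementing $B$ and $C$ preserves this condition and changes the sign of $2|A\cap B|-e(T)$. Neither symmetry affects our extremal choices. So, writing

$$t=e(T)/2,\qquad I=A\cap B,\qquad U=A\cup B,$$

we may assume that $t\le|I|<|A|$. In this section $t$ may be a half-integer.

For all $x,y\in G$ we have

$$1_A(x)1_B(y)+1_B(x)1_A(y)\ge1_I(x)1_U(y)+1_U(x)1_I(y).\tag{2}$$

Hence $r_{A,B}\ge r_{I,U}$. The trio $T'=(I,U,C)$ therefore has $e(T')=2t$ and $\Delta(T')\ge\Delta$. By the choice of $T$, it has an anchor $(I^*,U^*,C^*)$. Let $H$ be its period and $h=|H|$, and let $s$ and $\lambda<t<\mu$ be as in Lemma 7.

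We claim that

$$I^*\subseteq I\subseteq U\subseteq U^*,\qquad C\subseteq C^*.$$

These inclusions follow from Lemma 7 and the stability of $T$:

* If $x\in I^*$, then $r_{U,C}(-x)\le\lambda<t$, so $x$ lies in both $A$ and $B$.
* If $x\notin U^*$, then $r_{I,C}(-x)\ge\mu>t$, so $x$ lies in neither $A$ nor $B$.
* If $x\notin C^*$, then $r_{A,B}(-x)\ge r_{I,U}(-x)\ge\mu>t$, so $x\notin C$.

If $H=G$, the inclusions force the anchor to be $(\emptyset,G,G)$. Then $s=0$ and $\lambda=|I|\ge t$, a contradiction. Also $h^2\ge\Delta(T')>1$. So $H$ is a nontrivial proper subgroup. In particular, Theorem 6 holds in $H$.

### Step 3. Counting by cosets

Let $\mathcal M$ be the set of $H$-cosets in $U^*\setminus I^*$, and let $\mathcal C$ be the set of $H$-cosets in $C^*$. Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. For $X\in\mathcal M$ put $A_X=A\cap X$, $B_X=B\cap X$, and

$$i_X=|I\cap X|,\quad j_X=|X\setminus U|,\quad \alpha_X=(i_X-j_X)^+,\quad \beta_X=(i_X-j_X)^-.$$

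Thus $|A_X|+|B_X|=h+\alpha_X-\beta_X$ and $\alpha_X\beta_X=0$. For $W\in\mathcal C$ put $f_W=|W\setminus C|$ and $c_W=h-f_W$. Let $\alpha,\beta,f$ be the sums of all the $\alpha_X,\beta_X,f_W$, respectively.

The anchor condition reads

$$\sum_{X\in\mathcal M}(i_X+j_X)+f<h.\tag{3}$$

Hence $w:=(h-\alpha-\beta-f)/2$ is positive. Since $2t=(2s+1)h+\alpha-\beta-f$, we have

$$t-w=sh+\alpha,\qquad t+w=(s+1)h-\beta-f.\tag{4}$$

Fix $W\in\mathcal C$. For a coset $X$ write $X'=-W-X$, and let $J_W=\{X\in\mathcal M:X'\in\mathcal M\}$. For $z\in W$ define

$$g_W=r_{I^*,U^*}(-z)+\sum_{X\in\mathcal M,\ X'\subseteq U^*}\alpha_X-\sum_{X\in\mathcal M,\ X'\subseteq I^*}\beta_X.$$

This does not depend on the choice of $z$. We have

$$r_{A,B}(-z)=g_W+\sum_{X\in J_W}\big(r_{A_X,B_{X'}}(-z)-\alpha_X\big)\qquad(z\in W).\tag{5}$$

Indeed, an ordered pair $(X,X')$ of cosets inside $I^*$ contributes $h$ to both $r_{A,B}(-z)$ and $r_{I^*,U^*}(-z)$. If $X\in\mathcal M$ and $X'\subseteq I^*$, the pairs $(X,X')$ and $(X',X)$ together contribute $h+\alpha_X-\beta_X$ to the former and $h$ to the latter. The only other contributions to $r_{A,B}(-z)$ come from $J_W$.

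Since $r_{I^*,U^*}(-z)\le sh$, equation (4) gives

$$\kappa_W:=t-w-g_W\ge0.$$

For $x\in X\in\mathcal M$, purity gives $r_{U^*,C^*}(-x)\ge(s+1)h$ and $r_{I^*,C^*}(-x)\le sh$. So $\alpha_X$ occurs in at least $s+1$ of the numbers $g_W$, and $\beta_X$ occurs in at most $s$ of them. Therefore

$$\sum_{W\in\mathcal C}g_W\ge s(s+1)h+(s+1)\alpha-s\beta.\tag{6}$$

For $X\in J_W$, let $n_X=\sum_{z\in C\cap W}r_{A_X,B_{X'}}(-z)$. For each orbit $O=\{X,X'\}\subseteq J_W$, which has one or two elements, define

$$\varepsilon_O=\sum_{X\in O}\big(n_X-\alpha_X(c_W-\beta_{X'})\big).$$

We suppress the dependence on $W$ in this notation.

We claim that $\varepsilon_O\ge0$. Sum (2) over $x\in X$ and $y\in X'$ with $-x-y\in C$. Each $x\in I\cap X$ has at least $c_W-j_{X'}$ such partners $y$ in $U$, and symmetrically. Thus

$$n_X+n_{X'}\ge i_X(c_W-j_{X'})+i_{X'}(c_W-j_X).$$

Put $\sigma_X=\min(i_X,j_X)$. The right side exceeds $\alpha_X(c_W-\beta_{X'})+\alpha_{X'}(c_W-\beta_X)$ by

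$$\sigma_X(c_W-j_{X'}-\alpha_{X'})+\sigma_{X'}(c_W-j_X-\alpha_X),$$

which is nonnegative by (3). This proves the claim, also when $X=X'$.

Now sum (5) over $z\in C$:

$$N(T)=\sum_W\Big(hg_W-f_W(t-w-\kappa_W)+\sum_{O\subseteq J_W}\varepsilon_O-\sum_{X\in J_W}\alpha_X\beta_{X'}\Big).$$

An ordered pair $(X,X')$ determines $W$, so the products $\alpha_X\beta_{X'}$ total at most $\alpha\beta$. By (4) and (6),

$$h\sum_Wg_W-f(t-w)-\alpha\beta\ge(sh+\alpha)\big((s+1)h-\beta-f\big)=t^2-w^2.$$

Since $N(T)=t^2-\Delta/4$, we obtain the key inequality

$$\sum_{W\in\mathcal C}\Big(\kappa_Wf_W+\sum_{O\subseteq J_W}\varepsilon_O\Big)\le w^2-\frac\Delta4.\tag{7}$$

Every term on its left side is nonnegative.

### Step 4. Local trios

By (1), $C\ne C^*$. Choose $Z\in\mathcal C$ with $f_Z$ positive and as small as possible. From now on $W=Z$, and $X$ and $O$ range over the elements and orbits of $J_Z$. Write

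$$c=c_Z,\qquad\kappa=\kappa_Z,\qquad f'=f-f_Z,\qquad m_X=|A_X|+|B_{X'}|-h.$$

Define

$$T_X=\begin{cases}(A_X,\ B_{X'},\ C\cap Z)&\text{if }m_X\le0,\\ (X\setminus A,\ X'\setminus B,\ C\cap Z)&\text{if }m_X>0.\end{cases}$$

By choosing base points in $X,X',Z$ with sum zero, we regard $T_X$ as a trio in $H$. The degree in $T_X$ of a point $z\in Z$ of the third coordinate is

$$r_X(z)=r_{A_X,B_{X'}}(-z)-m_X^+\ge0.$$

Moreover,

$$e(T_X)=c-|m_X|,\qquad N(T_X)=n_X-c\,m_X^+.$$

For an orbit $O$, let $\alpha_O,\beta_O,M_O^+,M_O^-$ be the sums of $\alpha_X,\beta_X,m_X^+,m_X^-$ over $X\in O$. Put $M_O=M_O^++M_O^-$. Since $\sum_{X\in O}m_X=\alpha_O-\beta_O$, we may define

$$y_O=\alpha_O-M_O^+=\beta_O-M_O^-,\qquad y=\sum_Oy_O,\qquad \eta_O=c-M_O.$$

Equation (5) now says that $r_{A,B}(-z)=t-w-\kappa-y+\sum_Xr_X(z)$. By stability, for $z\in Z$,

$$z\in C\iff\sum_Xr_X(z)<\theta,\qquad\text{where }\theta=w+y+\kappa.\tag{8}$$

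We have $c=2w+f'+\alpha+\beta$ and $\alpha_O+\beta_O=2y_O+M_O$. Hence

$$c\ge2w+f'+\sum_O(2y_O+M_O).$$

Each $2y_O+M_O$ and each $M_O$ is nonnegative. So for every orbit,

$$\eta_O-2y_O\ge2w+f',\qquad \eta_O\ge2w+2y.\tag{9}$$

Because $\alpha_X\beta_X=0$,

$$\sum_{X\in O}\alpha_X\beta_{X'}=\alpha_O\beta_O=(y_O+M_O^+)(y_O+M_O^-)\ge y_O(y_O+M_O).$$

Consequently,

$$0\le\sum_{X\in O}N(T_X)=\varepsilon_O+cy_O-\alpha_O\beta_O\le\varepsilon_O+y_O(\eta_O-y_O).\tag{10}$$

Put $v_O=y_O+\varepsilon_O/w$. From (10) we get $y_O\ge-\varepsilon_O/c\ge-\varepsilon_O/w$. From (7) we get $\varepsilon_O/w<w$. Together with (9), these give

$$0\le v_O<\eta_O/2.$$

They also give

$$v_O(\eta_O-v_O)-y_O(\eta_O-y_O)=\frac{\varepsilon_O}{w}\Big(\eta_O-2y_O-\frac{\varepsilon_O}w\Big)\ge\varepsilon_O.$$

Thus (10) implies

$$\sum_{X\in O}N(T_X)\le v_O(\eta_O-v_O).\tag{11}$$

For $X\in O$ we have $e(T_X)\ge\eta_O>0$. By (10), (9) and (7),

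$$\Delta_X:=\Delta(T_X)\ge(\eta_O-2y_O)^2-4\varepsilon_O\ge f'^2+\Delta+4\kappa f_Z.\tag{12}$$

In particular $\Delta_X>1$.

### Step 5. Assembling the local periods

By Theorem 6 in $H$, each $T_X$ has an anchor. Let its period have order $k_X$, let its distance from $T_X$ be $d_X$, and let $\lambda_X<\mu_X$ be as in Lemma 7. Then

$$\mu_X-\lambda_X=k_X-d_X\ge\sqrt{\Delta_X}>1.\tag{13}$$

Let $F_X$ be the complement in $Z$ of the third set of this anchor. By Lemma 7, $r_X\ge\mu_X$ on $F_X$, and $r_X\le\lambda_X$ on $Z\setminus F_X$.

Put $F=Z\setminus C$. We show that

$$F=\bigcup_XF_X.\tag{14}$$

*Proof of $\subseteq$.* Let $X\in O$. We have $\lambda_X+\mu_X\ge\eta_O$ and $\mu_X>\eta_O/2>v_O$. If $\mu_X<\eta_O-v_O$, then

$$N(T_X)\ge\lambda_X\mu_X\ge(\eta_O-\mu_X)\mu_X>v_O(\eta_O-v_O),$$

contrary to (11). So $\mu_X\ge\eta_O-v_O$, and therefore $\lambda_X\le N(T_X)/(\eta_O-v_O)$. By (11), $\sum_{X\in O}\lambda_X\le v_O$. Using (7), we get

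$$\sum_X\lambda_X\le y+\frac1w\sum_O\varepsilon_O<y+w\le\theta.$$

By (8), a point of $Z$ that lies in no $F_X$ belongs to $C$. This also covers the case $J_Z=\emptyset$.

*Proof of $\supseteq$.* Suppose that $F_X\ne\emptyset$. Then $|F_X|\ge k_X$ and $|F\triangle F_X|\le d_X$. So (13) gives

$$f_Z=|F|\ge\sqrt{\Delta_X}.\tag{15}$$

By (12), $\Delta_X>4\kappa\sqrt{\Delta_X}$, that is, $\sqrt{\Delta_X}>4\kappa$. Now (9) and (13) give

$$\mu_X\ge\frac{e(T_X)+\sqrt{\Delta_X}}2>w+y+2\kappa\ge\theta.$$

All the terms in the sum in (8) are nonnegative, so $F_X\subseteq F$. This proves (14).

Since $F$ is nonempty, some $F_X$ is nonempty. Then (15) and (12) give $f_Z>f'$. By the minimal choice of $f_Z$, no other coset $W$ has $f_W>0$. Hence

$$C=C^*\setminus F.$$

For every nonempty $F_X$, (13) gives

$$|F_X|+|\operatorname{Stab}F_X|\ge|F|-d_X+k_X>|F|+1.$$

By (14) and Lemma 8, $F$ has a nontrivial stabilizer. This stabilizer lies in $H$, because $F$ lies in one $H$-coset. It therefore stabilizes $C^*\setminus F=C$. This contradicts (1) and proves Theorem 6. ∎

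## 4. The Kneser–Pollard theorem

We first pass to arbitrary groups.

**Proposition 9.** *Theorem 6 holds in every abelian group for trios with $0\le e(T)\le2\min(|A|,|B|)$. The anchor $(A^*,B^*,C^*)$ satisfies $s\ge0$ and $|A^*|,|B^*|\ge(s+1)h$.*

*Proof.* Put $E=-(G\setminus C)$ and $\Sigma=\{0\}\cup\pm(A\cup B\cup E)$. Write $\langle\Sigma\rangle=\mathbb Z^d\times\Phi$ with $\Phi$ finite. Choose a prime $p>|B||E|$ so large that the projection $\pi$ onto $\bar G=(\mathbb Z/p\mathbb Z)^d\times\Phi$ is injective on $\Omega=\Sigma+\Sigma+\Phi$.

The trio $(\pi A,\pi B,\bar G\setminus(-\pi E))$ has the same $e$ and $N$ as $T$. Let $T^*=(A^*,B^*,C^*)$ be its anchor, with period $H$, and put $E^*=-(\bar G\setminus C^*)$.

From $\mu>e/2\ge0$ we get $s\ge0$. From $\lambda<e/2\le|A|\le|A^*|+\lambda-sh$ we get $|A^*|\ge(s+1)h$, and likewise for $B^*$. So

$$0<e(T^*)/2<\min(|A^*|,|B^*|).\tag{16}$$

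Every $x\in A^*$ has degree at most $\lambda<|B|$ in the projected trio, so $x\in\pi E-\pi B$. Hence $h\le|A^*|<p$, which forces $H\le\Phi$.

The distance to the anchor is less than $h$. Thus each $H$-coset in $A^*,B^*,E^*$ meets $\pi A,\pi B,\pi E$, respectively. These three sets therefore lift uniquely to $H$-periodic subsets of $A+H$, $B+H$ and $E+H$. The resulting trio in $G$ has the same $e$ and $N$ as $T^*$, and the distance is unchanged.

On $\Omega$, membership and degrees are unchanged. A point outside $\Omega$ belongs only to the third set, and its three degrees are $|B^*|,|A^*|,0$. By (16), the lifted trio is stable, and hence pure. ∎

**Proof of Theorem 1.** Let $E=A+_tB$ and $T=(A,B,G\setminus(-E))$. Write $e=e(T)$, $N=N(T)$ and $Q(v)=v^2-ev+N$. Since $S_t(A,B)=t|E|+N$,

$$Q(t)=S_t(A,B)-t(|A|+|B|-t)<0.$$

Thus $\Delta(T)>0$ and $e>0$.

Assume that $|A|\le|B|$. The trivial bound $N\ge|A|(|B|-|E|)$ says that $Q(|A|)\ge0$. Since $t\le|A|$, it follows that $|A|$ is at least the larger root of $Q$. So $e<2|A|$. In particular $E\ne\emptyset$, and Proposition 9 applies.

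Let $(A^*,B^*,C^*)$ be an anchor, with period $H$ and parameters $s,\lambda,\mu$. By Lemma 7,

$$(t-\lambda)(t-\mu)\le Q(t)<0.\tag{17}$$

Hence $\lambda<t<\mu$. Since $t$ is an integer strictly between $sh$ and $(s+1)h$, we have $h>1$ and $s=\lfloor t/h\rfloor$.

Lemma 7 also gives $r_{A,B}\le\lambda$ on $-C^*$ and $r_{A,B}\ge\mu$ elsewhere. So $C^*=G\setminus(-E)$, and therefore

$$H=\operatorname{Stab}E,\qquad\lambda=sh+\ell,\qquad\mu=(s+1)h-\rho.$$

This proves part (1), and shows that $A+_iB=E$ for $\lambda<i\le\mu$. The degree bounds for the anchor itself give $E=A^*+_tB^*$, and $e(T^*)=(2s+1)h$ gives the size of $E$. Finally, part (3) follows from (17). ∎

**Proof of Corollary 2.** Theorem 1 gives $u(h-u)>t^2/8$. If $s\ge1$, then $u(h-u)\le u(t-2u)\le t^2/8$. So $s=0$, and $A+_tB=A^*+B^*$.

Take $A'=A\cap A^*$ and $B'=B\cap B^*$. This deletes $\ell<t$ elements. Every element of $A^*+B^*$ has at least $h-\rho>t$ representations in $A'+B'$. This proves the assertion.

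For sharpness, take $t=4u$, $|H|=3u$ and $A=B=\{0,1\}\times H\subseteq\mathbb Z\times H$. Then $S_t=t|A|+t|B|-\frac98t^2$ and $A+_tB=\{1\}\times H$. Removing all sums over $0$ and over $2$ requires at least $2|H|>t$ deletions. ∎

## 5. Carries

### Proof of Theorem 4

Let $\Gamma$ be the subgroup. The trio $(A,A,G\setminus(-A))$ has $e=b$ and $\Delta=b^2(1-4p)>0$. By Proposition 9 it has an anchor $(A^*,B^*,G\setminus(-E^*))$, with period $H$ of order $h$.

Any two of the $H$-periodic sets $A^*,B^*,E^*$ differ in fewer than $h$ elements, so all three are equal. Thus, with $m=2s+1$,

$$|A^*|=mh,\qquad 3|A\triangle A^*|\le h-b\sqrt{1-4p}.\tag{18}$$

Every $z\in A^*=E^*$ has $r_{A,A}(z)\ge\mu>b/2$, whereas $r_{A,A}$ sums to $b$ on each $\Gamma$-coset. So $A^*$ meets each $\Gamma$-coset at most once. Hence $H\cap\Gamma=0$ and $h$ divides $b$. Since $|A^*|$ and $b$ are multiples of $h$ that differ by less than $h$, they are equal.

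Therefore $A^*$ is a digit set, $h=b/m$, and $p(A^*)=s(s+1)/m^2$. Both inequalities in the theorem now follow from (18).

It remains to identify $P=A^*/H$. This is a digit set of size $m$ for $\bar\Gamma=(\Gamma+H)/H$, and its stabilizer is trivial. If $m=1$, then $p(P)=0$ forces $P=\{0\}$. Assume that $s\ge1$.

We use the following fact.

**(†)** *If $P$ contains a nonempty $K$-periodic set $P'$ with $K\ne0$, then $|P\setminus P'|\ge|K|$.*

Indeed, $K\cap\bar\Gamma=0$, so $|K|$ divides $m$. Hence $|K|$ divides $|P\setminus P'|$, and this number is nonzero because $P$ has trivial stabilizer.

Let $\psi(x)=|(x+P)\setminus P|$. This function is even and subadditive, and it vanishes only at $0$. Purity gives

$$P=\{x:\psi(x)\le s\},\qquad\sum_{x\in P}\psi(x)=s(s+1).$$

Put $P_j=\{x:\psi(x)\le j\}$. Then

$$\sum_{j=0}^s|P_j|=\sum_{x\in P}(s+1-\psi(x))=(s+1)^2.\tag{19}$$

We have $P_j+P_{s-j}\subseteq P$. Let $K$ be the stabilizer of this sumset. Kneser's theorem, together with (†) if $K\neq0$, gives

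$$|P_j|+|P_{s-j}|\le|P_j+P_{s-j}|+|K|\le m+1.$$

Summing over $j$ and comparing with (19), we find that $|P_j|+|P_{s-j}|=m+1$ for every $0\le j\le s$.

Choose $g\ne0$ with $\nu=\psi(g)$ minimal, so that $1\le\nu\le s$. Then $|P_{\nu-1}|=1$, and hence $P_{s+1-\nu}=P$.

Choose $x\in P$ with $x+g\notin P$, and let $z\in P$ be congruent to $x+g$ modulo $\bar\Gamma$. No $y\in P$ has both $y+z$ and $y+x+g$ in $P$. Therefore

$$m\le\psi(z)+\psi(x+g)\le2(s+1-\nu)+\nu=m+1-\nu.$$

So $\psi(g)=1$. This means that $P$ is a union of full $\langle g\rangle$-cosets and one progression of difference $g$ that does not fill its coset. By (†) there are no full cosets, so $g$ has order greater than $m$. Finally, $\psi(jg)\le|j|$, so the $m$ distinct elements $jg$ with $|j|\le s$ make up $P$. Lifting $g$ to $G$ completes the proof. ∎

### Proof of Theorem 3

Let $G=\mathbb Z/q\mathbb Z$ and $\Gamma=bG$. Every prime dividing $q$ divides $|\Gamma|=q/b$. So every nontrivial subgroup of $G$ meets $\Gamma$ nontrivially.

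*Parts (1) and (2).* If $p(A)<1/4$, the subgroup $H$ in Theorem 4 must be trivial. Then $b=m$ is odd, $A=A^*=\{jg:|j|\le(b-1)/2\}$, and $p(A)=(b^2-1)/(4b^2)$. Since $A$ is a digit set, $g$ is coprime to $b$, and hence to $q$. A direct count shows that the balanced digits have $\lfloor b^2/4\rfloor$ carries. This proves both parts.

*Part (3).* We first prove Pollard's inequality for a digit set $A$ and an arbitrary set $B\subseteq G$:

$$S_t(A,B)\ge t\min(q,\ b+|B|-t)\qquad(1\le t\le\min(b,|B|)).\tag{20}$$

Suppose that (20) fails. Then Theorem 1 applies, and $A+_tB$ is a nonempty proper subset of $G$. So $0\ne H\ne G$.

Since $H\cap\Gamma\ne0$, the set $A$ occupies at most half of each $H$-coset. As $\rho<h$, the set $A^*$ is a single coset. Since $H$ lies in $pG$ for some prime $p$ dividing $b$, this coset contains at most half of $A$. Hence

$$\ell+\rho\ge|A\setminus A^*|+h-|A\cap A^*|\ge h.$$

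This contradicts Theorem 1(1), and proves (20).

The passage to $k$ summands is a majorization argument in the manner of Pollard [P] and Lev [L]. For $\phi:G\to[0,\infty)$, let $L_j(\phi)$ be the sum of its $j$ largest values. Write $\phi\prec\chi$ if the totals agree and $L_j(\phi)\le L_j(\chi)$ for all $j$. For functions with equal totals, this is equivalent to each of the following [MO]:

* $\sum\min(t,\phi)\ge\sum\min(t,\chi)$ for all $t\ge0$;
* $\phi$ is a convex combination of rearrangements of $\chi$.

Let $b$ be odd, so that $q$ is odd, and let $I$ be the set of balanced digits. Call a function *centered* if it is a nonnegative combination of indicators of intervals $J=[-j,j]\subseteq G$. Equivalently, it is nonnegative, even, and nonincreasing in the cyclic distance from $0$. Each $1_J*1_I$ is centered, and $L_j$ is additive on centered functions. Intervals attain equality in (20), so

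$$1_B*1_A\prec1_J*1_I\qquad\text{whenever }|B|=|J|.$$

Let $\chi=\sum\gamma_i1_{J_i}$ be centered. Any rearrangement of it has the form $\tilde\chi=\sum\gamma_i1_{B_i}$ with $|B_i|=|J_i|$. Thus

$$L_j(\tilde\chi*1_A)\le\sum\gamma_iL_j(1_{B_i}*1_A)\le\sum\gamma_iL_j(1_{J_i}*1_I)=L_j(\chi*1_I).$$

By convexity, $\phi\prec\chi$ implies $\phi*1_A\prec\chi*1_I$. Induction gives $1_A^{*k}\prec1_I^{*k}$. Therefore

$$\sum_{x\in A}1_A^{*k}(x)\le L_b(1_I^{*k})=\sum_{x\in I}1_I^{*k}(x),$$

which is part (3). ∎

### Proof of Corollary 5

Let $R=\mathbb Z/b^L\mathbb Z$ and $\phi_n(x)=\sum_{i<n}x_ib^i\in\mathbb Z$. Then $\phi_n(x)\equiv x\pmod{b^n}$ and

$$b^nc_n=\phi_n(x)+\phi_n(y)-\phi_n(x+y).$$

The graph of $\phi_n$ is a digit set for $\{0\}\times\mathbb Z$ in $R\times\mathbb Z$. Its carry probability is $p=\Pr(c_n\ne0)$.

If $p\ge1/4$, there is nothing to prove. Otherwise apply Theorem 4. The finite subgroup $H$ has the form $H_0\times\{0\}$, and at least two thirds of it lies in the graph. So more than half of $H_0$ lies in the subgroup $b^nR$, which forces $H_0\le b^nR$. Thus $b^n$ divides the odd number $m=[R:H_0]$. Hence $b$ is odd and $p\ge\frac14-\frac1{4b^{2n}}$, as required.

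For equality, let $\phi_n(x)$ be the representative of $x$ modulo $b^n$ in $[-b^n/2,b^n/2)$, and define

$$x_n=\frac{\phi_{n+1}(x)-\phi_n(x)}{b^n}.$$

These are integers with $|x_n|<(b+1)/2$, so $|x_n|\le b/2$. The event $c_n\neq0$ is the event that the sum of two uniform integers of $[-b^n/2,b^n/2)$ leaves that interval. Its probability is $\lfloor b^{2n}/4\rfloor/b^{2n}$. ∎

For odd $b$, this optimal system is the balanced expansion. For even $b$, it is Booth's recoding, which uses the same digits as the symmetric signed digit expansion of [HKP] and has carry frequency exactly $1/4$.
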